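\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\maxspec}{\boldsymbol{\mu}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\title[Hopficity beyond residual finiteness]
{Hopfian $\ell$-groups and MV-algebras beyond residual finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundici proved that a finitely generated semisimple MV-algebra is hopfian
if its maximal ideals of finite rank are dense. We determine how far
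``finite rank'' can be weakened. Call a point $x\in\R^d$
\emph{hyper-Liouville} if, for every $s$, there are infinitely many $q$
such that $qx$ lies within $2^{-q^s}$ of $\Z^d$. We prove that a finitely
generated MV-algebra is semisimple with a dense set of hyper-Liouville
maximal ideals if and only if all finitely generated subalgebras of its
powers are hopfian. For unital $\ell$-groups with $n$ generators the
critical value of $s$ is $n$, up to an additive constant. We give
applications to AF C$^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{hopfian} if each of its surjective endomorphisms is
injective. The classical criterion for hopficity is due to Malcev
\cite{mal} for groups and to Evans \cite{eva} in general: it suffices that
the algebra be finitely generated and \emph{residually finite}, that is,
that its homomorphisms into finite algebras separate points. Mundici
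\cite{mun16} began the study of hopficity for MV-algebras, unital
$\ell$-groups and AF C$^*$-algebras.

A \emph{unital $\ell$-group} is a lattice-ordered abelian group $G$ with a
distinguished element $1>0$ whose multiples dominate every element.
Homomorphisms preserve $1$. The interval $\Gamma(G)=[0,1]$ of $G$, with
$\neg x=1-x$ and $x\oplus y=(x+y)\wedge1$, is an \emph{MV-algebra}, and
$\Gamma$ is an equivalence of categories \cite{mun86}. In both categories
$\maxspec(\cdot)$ denotes the space of maximal ideals with the hull kernel
topology, and \emph{semisimple} means that the maximal ideals have zero
intersection. A maximal ideal of an MV-algebra has \emph{finite rank} if
its quotient is finite. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 2.1, Corollary 2.2]{mun16}}]
\label{thm:mundici}
Let $A$ be a finitely generated MV-algebra. Then $A$ is residually finite
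iff it is semisimple and the maximal ideals of finite rank are dense in
$\maxspec(A)$. In this case $A$ is hopfian.
\end{theorem}

The hypothesis passes to all finitely generated subalgebras of powers of
$A$, so these are hopfian too. By \cite[Theorem 5.2]{mun16} the density
assumption cannot simply be deleted. We ask which maximal ideals can
replace those of finite rank. We know of no earlier answer beyond Theorem
\ref{thm:mundici}.

The answer is Diophantine. For $x\in\R^d$ let $\|x\|$ be the distance from
$x$ to $\Z^d$ in the maximum norm, and define the \emph{exponent}
\begin{equation}\label{eq:omega}
\omega(x)=\sup\{s\ge0 : \|qx\|\le 2^{-q^s}
\text{ for infinitely many integers } q\geq 1\}\in[0,\infty].
\end{equation}
We call $x$ \emph{hyper-Liouville} if $\omega(x)=\infty$. Rational points
are hyper-Liouville, and so are all points of a comeager null set. A
maximal ideal of a finitely generated algebra assigns a real value to each
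generator, and thereby has an exponent.

In Section \ref{sec:positive} we show that Theorem \ref{thm:mundici} still
gives hopficity when ``of finite rank'' is replaced by
``hyper-Liouville''. For $n$-generator algebras, exponent $>n$ is enough
(Corollary \ref{cor:positive}).

Our main result, Theorem \ref{thm:main}, says that this is the end of the
road:
\begin{quote}
\emph{A finitely generated MV-algebra $A$ is semisimple with a dense set
of hyper-Liouville maximal ideals iff every finitely generated subalgebra
of every power of $A$ is hopfian.}
\end{quote}
This identifies the largest class of MV-algebras that is closed under
subalgebras and products and has only hopfian finitely generated members
(Corollary \ref{cor:largest}). Theorem \ref{thm:count} is a quantitative
form. If $H=\Z+\Z\theta_1+\dots+\Z\theta_d$, and $\nu(H)$ is the least
number of generators of a non-hopfian subdirect power of $H$, then
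\[
\omega(\theta)\le\nu(H)\le\omega(\theta)+\kappa d
\]
for an absolute constant $\kappa$. So the threshold $n$ above is optimal
up to an additive constant.

Most of the work, done in Sections \ref{sec:machines} and
\ref{sec:wandering}, lies in constructing non-hopfian algebras. The closest
earlier construction is \cite[Theorem 5.2]{mun16}, which contracts an
eigenline of a unimodular matrix and so depends on an algebraic
eigenvalue. We need a bounded non-recurrent orbit, under an invertible
piecewise linear map with integer coefficients, whose coordinates lie in a
\emph{prescribed} group $H$. We obtain it as the run of a reversible
program that keeps producing smaller elements of $H$.

Several ingredients are borrowed. Erasing intermediate results by running
a computation backwards is Bennett's method \cite{ben}. Loops with both an
entry and an exit test are standard in reversible programming
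\cite{yokglu}. The second-order recurrence in the proof of Theorem
\ref{thm:main} is a familiar way of making a system invertible
\cite{tofmar}. Simulations of machines by piecewise linear maps go back to
\cite{moo,koi}; here they must be continuous, bounded and invertible over
$\Z$. The finiteness of the orbits of rational points is used in
\cite{pan,mun16}. Comparing an orbit with a periodic one under an
exponential Liouville condition, as in Theorem \ref{thm:kernel}, is the
idea of Gordon's lemma \cite{gor}.

Section \ref{sec:af} transfers the results to AF C$^*$-algebras. There we
also show that every quotient of the Farey-Stern-Brocot algebra
$\mathfrak M_1$ is hopfian; \cite{mun16} treats $\mathfrak M_1$ and its
primitive quotients.

Our standard references are \cite{cdm,mun11} for MV-algebras and
\cite{eff} for AF C$^*$-algebras. The background results we use are stated
in Section \ref{sec:appendix}. All algebras are nontrivial. Results of
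\cite{mun16} are numbered as in the arXiv version.

\section{Hyper-Liouville maximal ideals and hopficity}
\label{sec:positive}

\noindent\emph{Terms.}
A \emph{term} is an expression built from variables and $0,1$ by means of
$+,-,\vee,\wedge$. We write $x^+=x\vee0$ and $|x|=x\vee-x$. A tuple of
terms defines a \emph{term map} $G^n\to G^k$ for each unital $\ell$-group
$G$, and term maps commute with homomorphisms. Over $\R$ they are
Lipschitz, and they send $H^n$ into $H^k$ for every subgroup $H\ni1$.
An \emph{$n$-generator} unital $\ell$-group is one generated by $n$
elements together with $1$.

\medskip\noindent\emph{Exponents.}
For $x\in\R^d$ put $H_x=\Z+\Z x_1+\dots+\Z x_d$. If $H_y\subseteq H_x$,
then $\|qy\|\le C\|qx\|$ for some $C$ independent of $q$. Hence
\begin{equation}\label{eq:monotone}
H_y\subseteq H_x\quad\text{implies}\quad\omega(y)\ge\omega(x),
\end{equation}
and we may define $\omega(H_x)=\omega(x)$. If $\mathfrak m$ is a maximal
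ideal of a finitely generated unital $\ell$-group $G$, then
$G/\mathfrak m$ is uniquely of the form $H_x$ (Theorem \ref{thm:spectra}).
The \emph{exponent} of $\mathfrak m$, and of the corresponding ideal of
$\Gamma(G)$, is $\omega(G/\mathfrak m)$. The ideal is
\emph{hyper-Liouville} if its exponent is infinite. Maximal ideals of
finite rank correspond to rational $x$, so they are hyper-Liouville.

\begin{theorem}\label{thm:kernel}
Let $\sigma$ be a surjective endomorphism of an $n$-generator unital
$\ell$-group $G$. Then $\ker\sigma$ is contained in every maximal ideal
$\mathfrak m$ of exponent $>n$.
\end{theorem}

\begin{proof}
Let $a=(a_1,\dots,a_n)$ be a generating tuple, and let $L\geq1$ be an
integer with $|a_i|\le L$ for all $i$. Let $b\in\ker\sigma$. Choose term
maps $f,g,h$ with
\[
\sigma(a)=f(a),\qquad a=\sigma(g(a)),\qquad b=h(a).
\]
Since $|\sigma(a_i)|\le L$, we may truncate $f$ so that it maps $\R^n$
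into $[-L,L]^n$. Consider the term
\[
p(x)=|h(f(x))|\vee\bigvee_{i}|g_i(f(x))-x_i|.
\]
We have $p(a)=0$. Applying $\sigma^k$ gives $p(f^k(a))=0$ for all
$k\ge0$. Thus the point $x=a/\mathfrak m\in[-L,L]^n$ satisfies
$p(f^k(x))=0$ for all $k$. Let $C\ge1$ be a Lipschitz constant for $f,p,h$
in the maximum norm.

There are $s>n$ and infinitely many $q$ with $\|qx\|\le2^{-q^s}$. Put
$T=(2Lq+1)^n$, and take such a $q$ so large that $C^{T+1}2^{-q^s}<1$. Let
$r$ be a point of $q^{-1}\Z^n$ nearest to $x$, and put $r_k=f^k(r)$. For
$0\le k\le T$, the number $p(r_k)$ belongs to $q^{-1}\Z$, and
\[
|p(r_k)|=|p(f^k(r))-p(f^k(x))|\le C^{k+1}2^{-q^s}/q<1/q.
\]
So $p(r_k)=0$, which means that $g(r_{k+1})=r_k$ and $h(r_{k+1})=0$.

The points $r_0,\dots,r_T$ lie in the $T$-element set
$q^{-1}\Z^n\cap[-L,L]^n$. Hence $r_i=r_j$ for some $i<j\le T$. Applying
$g$ exactly $i$ times gives $r=r_{j-i}$, whence $h(r)=0$. Therefore
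$|h(x)|\le C/q$. Since $q$ is arbitrarily large,
$b/\mathfrak m=h(x)=0$.
\end{proof}

A set of maximal ideals has zero intersection iff the algebra is
semisimple and the set is dense. In view of Theorem \ref{thm:gamma} we
obtain:

\begin{corollary}\label{cor:positive}
Let $A$ be a semisimple $n$-generator MV-algebra or unital $\ell$-group.
If the maximal ideals of exponent $>n$ are dense in $\maxspec(A)$, then
$A$ is hopfian. In particular, this holds if the hyper-Liouville maximal
ideals are dense.
\end{corollary}

\begin{remark}\label{rem:examples}
(a) For $0<s<\infty$, let $\theta$ have partial quotients
$a_{k+1}=\lceil2^{q_k^s}\rceil$, where $q_k$ is the denominator of the
$k$th convergent. Then $\|q_k\theta\|\le2^{-q_k^s}$. For
$q_k\le q<q_{k+1}$ we have $\|q\theta\|>1/(2q_{k+1})\ge2^{-q^s}/(6q)$. So
$\omega(\theta)=s$. The choice $a_{k+1}=2^{q_k^k}$ gives
$\omega(\theta)=\infty$. Irrationals that are not Liouville numbers have
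exponent $0$.

(b) Let $\theta\in[0,1]$ be irrational and hyper-Liouville. Every tuple of
elements of $\mathbb Q+\mathbb Q\theta$ is hyper-Liouville, by
\eqref{eq:monotone} and the identity
$\|kq\,(1/k,\theta/k)\|=\|q\theta\|$. Let $X$ be the closure of
\emph{any} nonempty set of such tuples in $\{\theta\}\times[0,1]^{n-1}$.
The MV-algebra generated by the coordinate functions on $X$ is hopfian by
Corollary \ref{cor:positive}, although it has no finite quotient.
\end{remark}

With one generator no hypothesis is needed. The semisimple case of the
next result is \cite[Proposition 5.1]{mun16}.

\begin{proposition}\label{prop:one}
Every one-generator unital $\ell$-group $G$ is hopfian.
\end{proposition}

\begin{proof}
Let $a$ be a generator, with $|a|\le L$, and let $\sigma$ be a surjective
endomorphism. Let $\pi$ map $G$ onto a totally ordered group $H$. Each
$\pi\sigma^k$ is surjective, and is determined by $c_k=\pi\sigma^k(a)$. We
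have $|c_k|\le L$, and $1,c_k$ generate $H$ as a group.

If $H$ is cyclic, only finitely many of its elements lie in $[-L,L]$.
Otherwise $\{1,c_k\}$ is a basis of $H\cong\Z^2$, so $c_k=\pm c_0+j$ for
an integer $j$ with $|j|\le2L$. In either case $\pi\sigma^k=\pi\sigma^l$
for some $k<l$. By surjectivity $\pi=\pi\sigma^{l-k}$, so
$\ker\sigma\subseteq\ker\pi$. Such kernels have zero intersection by
Theorem \ref{thm:spectra}(i).
\end{proof}

\section{Reversible computation with bounded registers}
\label{sec:machines}

In this section and the next, term maps are evaluated in $\R$, and
$O(1)$ stands for an absolute constant.

\medskip\noindent\emph{Runs.}
A \emph{family} on a set $\Lambda$ is a \emph{bounded} map
$u\colon\Lambda\to\R^k$. Its \emph{length} is $\len u=k$, and $(u,v)$
denotes concatenation. Let $u,v$ be families of length $\le n$, filled up
with zeros to length $n$. We write
\[
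u\sim_n v
\]
if there are term maps $f,g\colon\R^{1+n}\to\R^{1+n}$, an integer
$s\ge1$ and a bounded set $Z\subseteq\R^{1+n}$ with the following property.
For each $\lambda\in\Lambda$ there are points $z_0,\dots,z_t\in Z$, the
\emph{run} of $\lambda$, such that
\[
z_0=(0,u(\lambda)),\quad z_t=(s,v(\lambda)),\quad
f(z_i)=z_{i+1},\quad g(z_{i+1})=z_i\quad(0\le i<t),
\]
and the first coordinates of $z_1,\dots,z_{t-1}$ belong to
$\{1,\dots,s-1\}$.

The first coordinate is the \emph{state}, the others are the
\emph{registers}, and $n$ is the \emph{width}. Note that $t$ may depend on
$\lambda$, while $f,g,s,Z$ may not. We write $u\vdash_n v$ for
$u\sim_n(u,v)$, and say that $u$ \emph{computes} $v$. The subscript is
omitted when the width is discussed separately. The symbol $[P]$ equals
$1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:calculus}
{\rm(i)} If $u$ and $v$ have length $\le n$, and each is the image of the
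other under a term map, then $u\sim_nv$.

\smallskip
{\rm(ii)} The relation $\sim_n$ is symmetric and transitive. It persists
if $n$ is increased, or if both families are composed with a map
$\Lambda'\to\Lambda$. If $u\sim_nv$, then
$(u,w)\sim_{n+\len w}(v,w)$.

\smallskip
{\rm(iii)} Let $J\colon\Lambda\to\{1,2,\dots\}$, and let $w_j(\lambda)$ be
a family on the set of pairs $(\lambda,j)$ with $0\le j\le J(\lambda)$.
Suppose $w_j\sim_nw_{j+1}$ on the pairs with $j<J$, and
$w_j\vdash_n([j=0],[j=J])$ on all pairs. Then $w_0\sim_nw_J$ on $\Lambda$.
\end{lemma}

\begin{proof}
On a bounded set of points with states in $\{0,\dots,s\}$, term maps can
be defined by cases on the state $x_0$. Indeed, let the integer $B$ bound
the term maps $f_0,\dots,f_s$ on this set, and put
$b_i=B(1-|x_0-i|)^+$. Then $\sum_i(f_i\wedge b_i)\vee(-b_i)$, taken
coordinatewise, agrees with $f_i$ in state $i$.

(i) Use runs with $s=t=1$.

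(ii) For symmetry, interchange $f$ and $g$ and replace each state $i$ by
$s-i$. For transitivity, add the final state $s$ of the first runs to all
states of the second runs, and concatenate. Use the first $f$ in states
$<s$, the first $g$ in states $\le s$, and the second maps elsewhere.
Extra registers can be carried along unchanged, and registers can be
permuted by (i). Composition with a map $\Lambda'\to\Lambda$ only
reindexes the runs.

(iii) Put $w_j'=(w_j,[j=0],[j=J])$. By (ii), $w'_j\sim_nw'_{j+1}$, and it
suffices to prove $w_0'\sim_nw_J'$. Renumber the states of the runs from
$w_j'$ to $w'_{j+1}$ as $1,\dots,s+1$. Let $a$ and $b$ be the registers
holding the two flags $[j=0]$ and $[j=J]$. Add the following moves, which
change the state only:
\[
\begin{array}{lll}
\text{for } f: & 0\mapsto1,\qquad & s+1\mapsto1+(s+1)b;\\
\text{for } g: & s+2\mapsto s+1,\qquad & 1\mapsto(s+1)(1-a).
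\end{array}
\]
The runs of $(\lambda,0),\dots,(\lambda,J-1)$ now join into one run from
$(0,w_0')$ to $(s+2,w_J')$. All these runs stay in one bounded set.
\end{proof}

Parts (i) and (ii) yield Bennett's rules:
\begin{itemize}
\item[(B1)] $u\vdash p(u)$ for every term map $p$.
\item[(B2)] If $u\vdash v$, then $(u,w)\vdash v$.
\item[(B3)] If $u\vdash v$ and $(u,v)\vdash w$, then $u\vdash(v,w)$ and
$u\vdash w$.
\item[(B4)] If $(u,v)\vdash w$ and $(u,w)\vdash v$, then
$(u,v)\sim(u,w)$.
\end{itemize}
For (B3) use $u\sim(u,v)\sim(u,v,w)\sim(u,w)$, and for (B4) use
$(u,v)\sim(u,v,w)\sim(u,w)$. Each rule increases the largest width of its
hypotheses by at most the total length of the families involved. We use
(B1)--(B3) without further mention.

\medskip\noindent\emph{The circle.}
To keep registers bounded we store large numbers modulo $4L$, for a fixed
integer $L\ge1$. Put
\[
\cs x=L-\dist(x,4L\Z),\qquad\sn x=\cs(x-L),\qquad e(x)=(\sn x,\cs x).
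\]
Then $\sn x=x$ on $[-L,L]$. On each bounded interval, $\sn$, $\cs$ and
$\|\cdot\|$ agree with terms, because the distance to a finite set of
integers is a term.

\begin{lemma}\label{lem:circle}
There are term maps which, for all $x,y\in\R$, send $(e(x),e(y))$ to
$e(x+y)$, to $e(x-y)$, and to $\|x\|$.
\end{lemma}

\begin{proof}
We have $\|x\|=\|\sn x\|$ and $e(-y)=(-\sn y,\cs y)$, so only $e(x+y)$
needs attention. Put $x_+=\sn x$, $x_-=2L-\sn x$ and
$\pi_\pm(x)=2(\mp\cs x)^+$. Inspection of the intervals $[-L,L]$ and
$[L,3L]$ shows that
\[
\dist(x-x_\pm,4L\Z)=\pi_\pm(x),
\]
and at least one of these two numbers is $0$. Each
$\phi\in\{\sn,\cs\}$ is $1$-Lipschitz and $4L$-periodic. Hence
\[
\phi(x+y)=\min_{\alpha,\beta\in\{+,-\}}
\bigl(\phi(x_\alpha+y_\beta)+\pi_\alpha(x)+\pi_\beta(y)\bigr).
\]
Since $x_\alpha+y_\beta$ is bounded, the right-hand side is a term in
$e(x),e(y)$.
\end{proof}

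\noindent\emph{Record sums.}
For nonnegative reals $a_0,\dots,a_{J-1}$ put
\[
s_j=\sum_{i<j}a_i,\qquad\rho(a_j:j<J)=\sum_{j<J}(a_j-s_j)^+.
\]
This is a reversible substitute for the maximum:
\begin{equation}\label{eq:record}
a_j-s_j\le\rho\le\max_ia_i,\qquad\rho\ge2^{-(J-1)}\max_ia_i.
\end{equation}
The first inequality is clear. The second follows by telescoping, since
$(a_j-s_j)^+\le(a_j-\max_{i<j}a_i)^+$, an empty maximum being $0$. For the
third, $a_j\le s_j+\rho$ gives $s_{j+1}\le2s_j+\rho$. Thus
$s_j\le(2^j-1)\rho$ and $a_j\le2^j\rho$.

\medskip\noindent\emph{Clocks.}
Define integers $V_j$ for $j\in\Z$ by $V_0=0$, $V_1=1$ and
$V_{j+1}=4V_j+V_{j-1}$. Then
\[
V_{-j}=(-1)^{j+1}V_j,\qquad 4V_j\le V_{j+1}\le5V_j\quad(j\ge1).
\]
For even $l\ge4$, a \emph{clock of level $l$} is a triple
\[
c=(\delta,V_l\delta,V_{l+1}\delta)\quad\text{with}\quad
1/8\le V_l\delta\le1.
\]
The term $\chi(x)=(16x-1)^+\wedge1$ equals $0$ for $x\le1/16$ and $1$ for
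$x\ge1/8$.

For the rest of this section, $l$ and $m$ are functions from $\Lambda$ to
the even integers $\ge4$, and $m-l$ is constant, equal to $2$ or to $-2$.
Further, $c(\lambda)$ is a clock of level $l(\lambda)$, and
\[
M=V_m,\qquad Q=M+1,\qquad\eta=200\,\delta.
\]
Since $1/25\le V_m/V_l\le25$, we have $1\le M\eta\le5000$. Both $\eta$ and
$Q\eta$ are fixed integer combinations of the coordinates of $c$. The same
assumptions hold on every set of pairs $(\lambda,j)$, so the next lemma
may be applied on such sets as well.

\begin{lemma}\label{lem:clock}
{\rm(i)} If $u$ is real-valued and $u/\delta$ is bounded, then
$(c,u)\vdash(Mu,V_{m+1}u)$ in width $O(1)$.

\smallskip
{\rm(ii)} For every real family $u\ge0$, $(c,u)\vdash Mu\wedge1$ in width
$O(1)$.

\smallskip
{\rm(iii)} Let $k\ge1$ be a fixed integer and $J=Q^k$. If the family $w_j$
$(0\le j\le J)$ satisfies $(c,w_j)\sim_n(c,w_{j+1})$, then
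$(c,w_0)\sim_{n+k+O(1)}(c,w_J)$.

\smallskip
{\rm(iv)} With the same $J$, let $x_j$ $(0\le j\le J)$ be a family such
that $x_j$ and $x_{j+1}$ are images of each other under fixed term maps.
Let $a_j\ge0$ $(0\le j<J)$ satisfy $(c,x_j)\vdash_na_j$, and suppose
$\sum_{j<J}a_j$ is bounded on $\Lambda$. Then $(c,x_0)$ computes each of
$\sum_{j<J}a_j$ and $\rho(a_j:j<J)$ in width $n+k+O(1)$.
\end{lemma}

\begin{proof}
(i) For $0\le j\le l$ put
\[
w_j=(c,\ u,\ V_{2j-l}\delta,\ V_{2j-l+1}\delta,\ V_ju,\ V_{j+1}u).
\]
This family is bounded, and $w_{j+1}$ is the image of $w_j$ under a fixed
unimodular matrix. For $0<j<l$ we have
$|V_{2j-l}|\delta\le V_{l-2}\delta\le1/16$. Hence
\[
[j=0]=\chi(-V_{2j-l}\delta),\qquad[j=l]=\chi(V_{2j-l}\delta).
\]
Lemma \ref{lem:calculus}(iii) gives $w_0\sim w_l$. By Lemma
\ref{lem:calculus}(i),
\[
(c,u)\sim w_0=(c,u,-V_l\delta,V_{l-1}\delta,0,u)
\quad\text{and}\quad w_l\sim(c,u,Mu,V_{m+1}u).
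\]

(ii) Since $M\eta\ge1$, we have $Mu\wedge1=M(u\wedge\eta)\wedge1$. Apply
(i) to $u\wedge\eta$.

(iii) First let $k=1$, and put $W_j=(c,w_j,j\eta)$. This family is
bounded, and $W_j\sim_{n+1}W_{j+1}$. Moreover,
\[
[j=0]=1-(Mj\eta\wedge1),\qquad[j=Q]=1-(M(Q\eta-j\eta)\wedge1).
\]
By (ii), $W_j$ computes these flags in width $\len w+O(1)$. Increase $n$
by an absolute constant, once and for all, so that it exceeds this width.
Lemma \ref{lem:calculus} then gives
\[
(c,w_0)\sim_{n+1}W_0\sim_{n+1}W_Q\sim_{n+1}(c,w_Q).
\]
For general $k$, we show by induction on $i\le k$ that
$(c,w_j)\sim_{n+i}(c,w_{j+Q^i})$ on the pairs $(\lambda,j)$ with
$j+Q^i\le J$. For the inductive step, apply the preceding argument on this
set of pairs to the family $w_{j+rQ^{i-1}}$, $0\le r\le Q$. Its length is
still $\len w$, so the step costs exactly one register.

(iv) Put $s_j=\sum_{i<j}a_i$ and $r_j=\sum_{i<j}(a_i-s_i)^+$. Both
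families are bounded. In width $n+2$,
\begin{align*}
(c,x_j,s_j,r_j)&\sim(c,x_j,s_j,r_j,a_j)\sim(c,x_j,s_{j+1},r_{j+1},a_j)\\
&\sim(c,x_j,s_{j+1},r_{j+1})\sim(c,x_{j+1},s_{j+1},r_{j+1}).
\end{align*}
The second step is an instance of Lemma \ref{lem:calculus}(i), because
$s_j=s_{j+1}-a_j$ and $r_j=r_{j+1}-(a_j-s_j)^+$. Now (iii) yields both
$(c,x_0)\sim(c,x_J,s_J,r_J)$ and $(c,x_0)\sim(c,x_J)$. Hence
$(c,x_0)\vdash(s_J,r_J)$. Either output can be discarded at the cost of one
more register.
\end{proof}

\section{Non-recurrent orbits over a prescribed group}
\label{sec:wandering}

Fix integers $d\ge1$, $N\ge2$ and $q_0\ge1$, and consider the closed set
\[
D=D(d,N,q_0)=\{\theta\in[0,1]^d:\|q\theta\|\ge2^{-\max(q,q_0)^N}
\text{ for all }q\ge1\}.
\]
A point $\theta\in[0,1]^d$ with $\omega(\theta)<N$ is not rational, and
satisfies $\|q\theta\|>2^{-q^N}$ for all but finitely many $q$. So it
belongs to $D(d,N,q_0)$ for all large $q_0$.

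For $\theta\in D$ we shall write down a clock of each large level, with
coordinates in $H_\theta$. We then show that clocks of neighboring levels
compute each other.

Let $m\ge4$ be even, and put $M=V_m$, $Q=M+1$ and
$R=M(V_0+\dots+V_M)$. For $u\ge0$ let
\[
\tau(u)=u\wedge(1-Mu)^+,\qquad\tau^*(u)=u\wedge(1-Ru)^+.
\]
Then $0\le\tau(u)\le1/Q$, and $\tau(u)=u$ for $u\le1/Q$. The same holds
for $\tau^*$, with $R+1$ in place of $Q$. Define
\[
E_0(x)=\tau(\|x\|),\qquad
E_i(x)=\rho\bigl(E_{i-1}(x+j\theta_i):j<Q\bigr)\quad(1\le i\le d),
\]
where $j$ starts from $0$, and then
\begin{equation}\label{eq:three}
\epsilon=E_d(0),\qquad
\zeta=\epsilon\vee\sum_{j<Q^N}\tau^*(\|V_j\epsilon\|),\qquad
\delta_m=\rho\bigl(\tau(\|V_{j+1}\zeta\|):j<Q\bigr).
\end{equation}
The first formula finds a small positive element of $H_\theta$. The other
two amplify it to size about $1/M$. For fixed $m$, the function
$\delta_m(\theta)$ agrees with a term on $[0,1]^d$.

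\begin{lemma}\label{lem:size}
There is an even $l_0\ge4$ such that, for all even $m\ge l_0$ and all
$\theta\in D$, the triple
$c_m(\theta)=(\delta_m,V_m\delta_m,V_{m+1}\delta_m)$ is a clock of level
$m$.
\end{lemma}

\begin{proof}
Put $\gamma=2^{-Q^N}/(2dQ^{d+2})$. Since $N\ge2$ and $R\ge4^{M-1}$, we can
choose $l_0$ so that all $m\ge l_0$ satisfy
\begin{equation}\label{eq:large}
Q\ge q_0,\qquad R\ge Q^{N+1},\qquad4^{Q^N-1}\,2^{-dM}\gamma\ge1.
\end{equation}

\medskip\noindent\emph{Claim.} For some $k\in\{0,\dots,M\}^d$ we have
$\gamma\le\|k\cdot\theta\|\le1/Q$.

\smallskip
By Dirichlet's theorem there are $q_i\in\{1,\dots,M\}$ with
$\|q_i\theta_i\|\le1/Q$. If one of these numbers is $\ge\gamma$, we are
done. Otherwise there are fractions $r_i=p_i/q_i$ with
$|\theta_i-r_i|<\gamma$. Let $q\le M^d$ be their least common denominator.
If $q\le Q$, then $\|q\theta\|<Q\gamma<2^{-Q^N}$, which contradicts
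$\theta\in D$. So $q\ge Q+1$.

The $r_i$ generate $q^{-1}\Z$ modulo $\Z$. Hence $k\cdot r\equiv1/q$ for
some $k$ with $0\le k_i<q_i$. Also
$|k\cdot(\theta-r)|\le dQ\gamma\le1/(2Q^{d+1})$. Thus $k\cdot\theta$ is
congruent modulo $\Z$ to a number between
\[
\frac1{Q^d}-\frac1{2Q^{d+1}}\ge\gamma\qquad\text{and}\qquad
\frac1{Q+1}+\frac1{2Q^2}\le\frac1Q.
\]
This proves the claim.

\medskip
From the claim and $d$ applications of \eqref{eq:record} we get
$2^{-dM}\gamma\le\epsilon\le1/Q$. By \eqref{eq:large},
$V_{Q^N}\,\epsilon\ge1$. We next show that
\begin{equation}\label{eq:zeta}
\frac1{5(R+1)}\le\zeta\le\frac1Q.
\end{equation}
The upper bound holds because the sum in \eqref{eq:three} is at most
$Q^N/(R+1)\le1/Q$. The lower bound is clear if $\epsilon>1/(R+1)$.
Otherwise, the largest $j$ with $V_j\epsilon\le1/(R+1)$ satisfies
$1\le j<Q^N$. The corresponding summand equals $V_j\epsilon$, which
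exceeds $1/(5(R+1))$.

Finally, $R+1\le2MV_M$ and $V_{Q+1}\ge16V_M$, so \eqref{eq:zeta} gives
$V_{Q+1}\zeta>1/Q$. The largest $j$ with $V_j\zeta\le1/Q$ therefore
satisfies $1\le j\le Q$ and $V_j\zeta>1/(5Q)$. For $1\le i\le j$ we have
$\tau(\|V_i\zeta\|)=V_i\zeta$, and $V_1+\dots+V_{j-1}\le V_j/3$. Since
$M\ge V_4=72$, it follows from \eqref{eq:record} that
\[
\frac1{8M}\le\frac2{15Q}\le\frac23V_j\zeta\le\delta_m\le\frac1Q<\frac1M.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
On the set of pairs $(\theta,l)$ with $\theta\in D$ and $l\ge l_0$ even,
\[
(\theta,c_l(\theta))\sim_n(\theta,c_{l+2}(\theta))
\quad\text{for some }n\le N+O(d).
\]
\end{lemma}

\begin{proof}
By (B4) it suffices to prove $(\theta,c)\vdash c_m(\theta)$ in width
$N+O(d)$, whenever $c$ is a clock of level $m-2$ throughout, or of level
$m+2$ throughout, and $m\ge l_0$. We use Lemma \ref{lem:clock}, and the
map $e$ with $L=1$. By Lemma \ref{lem:clock}(ii), $(c,u)\vdash\tau(u)$ in
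width $O(1)$ for every family $u\ge0$.

\medskip\noindent\emph{Step 1: $(c,\theta)\vdash\epsilon$ in width
$O(d)$.}
We show by induction on $i$ that $(c,\theta,e(x))\vdash E_i(x)$, on any
index set carrying a clock and for any real function $x$ on it. For $i=0$
this follows from Lemma \ref{lem:circle}, in width $d+O(1)$. For the
inductive step, apply Lemma \ref{lem:clock}(iv) with $k=1$ to
\[
x_j=(\theta,e(x+j\theta_i)),\qquad a_j=E_{i-1}(x+j\theta_i).
\]
Since $e(\theta_i)$ is a term map of $\theta_i\in[0,1]$, Lemma
\ref{lem:circle} shows that $x_j$ and $x_{j+1}$ are term images of each
other. The sum of the $a_j$ is at most $1$. Each inductive step adds
$O(1)$ to the width. Now take $i=d$ and $x=0$.

\medskip
For a real family $u$ put
\[
y_j(u)=(e(V_ju),e(V_{j+1}u)).
\]
Then $y_0(u)$ is a term image of $u$. By Lemma \ref{lem:circle} and the
recurrence for $V_j$, the tuples $y_j(u)$ and $y_{j+1}(u)$ are term images
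of each other. Also $\|V_ju\|$ and $\|V_{j+1}u\|$ are terms in $y_j(u)$.
In the next three steps we apply Lemma \ref{lem:clock}(iv) with $x_j$ of
this form.

\medskip\noindent\emph{Step 2: if $0\le u\le1/2$, then
$(c,u)\vdash\tau^*(u)$ in width $O(1)$.}
We have
\begin{equation}\label{eq:amplifier}
Ru\wedge1=\Bigl(M\sum_{j<Q}\|V_ju\|\Bigr)\wedge1
=\Bigl(M\sum_{j<Q}(\eta\wedge\|V_ju\|)\Bigr)\wedge1.
\end{equation}
The first equality is clear if $V_Mu\le1/2$. Otherwise the largest $j$
with $V_ju\le1/2$ satisfies $1\le j<M$ and $\|V_ju\|>1/10$, so both sides
equal $1$. The second equality holds because $M\eta\ge1$.

The last sum in \eqref{eq:amplifier} is at most $Q\eta$, hence bounded. By
Lemma \ref{lem:clock}(iv) and (ii), $(c,u)$ computes $Ru\wedge1$. It
therefore computes $\tau^*(u)=u\wedge(1-(Ru\wedge1))$.

\medskip\noindent\emph{Step 3: $(c,\epsilon)\vdash\zeta$ in width
$N+O(1)$.}
Apply Lemma \ref{lem:clock}(iv) with $k=N$, $x_j=y_j(\epsilon)$ and
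$a_j=\tau^*(\|V_j\epsilon\|)$. The $a_j$ are computed by Step 2, and their
sum is at most $1/Q$ by \eqref{eq:large}.

\medskip\noindent\emph{Step 4: $(c,\zeta)\vdash c_m(\theta)$ in width
$O(1)$.}
Lemma \ref{lem:clock}(iv), with $k=1$, $x_j=y_j(\zeta)$ and
$a_j=\tau(\|V_{j+1}\zeta\|)\le1/Q$, computes $\delta_m$. Since
$\delta_m\le1/M\le\eta$, Lemma \ref{lem:clock}(i) computes the other two
coordinates of $c_m(\theta)$.

\medskip
Combining Steps 1, 3 and 4 by (B2) and (B3) completes the proof.
\end{proof}

\begin{theorem}\label{thm:orbit}
For each $D=D(d,N,q_0)$ there are integers $n\le N+O(d)$ and $L\ge1$, and
term maps
\[
p\colon\R^d\to\R^n,\qquad f,g\colon\R^n\to\R^n,\qquad
h\colon\R^n\to[0,1],
\]
such that, for every $\theta\in D$, the points $z_t=f^t(p(\theta))$,
$t\ge0$, have the following properties:
\begin{itemize}
\item[(i)] $z_t\in[-L,L]^n$ and $g(z_{t+1})=z_t$;
\item[(ii)] $h(z_0)=1$, and $h(z_t)=0$ for all $t\ge1$;
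\item[(iii)] the coordinates of $z_t$, together with $1$, generate the
group $H_\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the runs given by Lemma \ref{lem:step}, with final state $s$, and
count the state among the $n$ coordinates. Redefine $f$ in state $s$ so
that it only changes the state to $0$. Redefine $g$ in state $0$ so that it
only changes the state to $s$. The runs of
$(\theta,l_0),(\theta,l_0+2),\dots$ then join into one bounded infinite
sequence satisfying (i). Its first point
$(0,\theta,c_{l_0}(\theta),0,\dots,0)$ is a term image $p(\theta)$ of
$\theta$.

State $0$ occurs only at the points $(0,\theta,c_l(\theta),0,\dots,0)$.
Let $x_0$ be the state and $x'$ the register that holds $\delta_l$ at
these points. Put $h=(1-|x_0|)^+\wedge\chi(V_{l_0}x')$. We have
$V_{l_0}\delta_{l_0}\ge1/8$, while
$V_{l_0}\delta_l\le V_{l_0}/V_l\le1/16$ for $l\ge l_0+2$. This gives (ii).

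Finally, $z_t$ is a term image of $\theta$. Conversely, $\theta$ is a
subtuple of $z_0=g^t(z_t)$. This gives (iii).
\end{proof}

\section{Characterizing hopficity under subalgebras and products}
\label{sec:main}

\begin{lemma}\label{lem:shift}
Let $G$ be a unital $\ell$-group, and let $z_0,z_1,\ldots\in G^n$ have all
their coordinates bounded in absolute value by one multiple of $1$.
Suppose there are term maps $f,g,h$ such that $h(z_0)\ne0$ and, for all
$t\ge0$,
\[
f(z_t)=z_{t+1},\qquad g(z_{t+1})=z_t,\qquad h(z_{t+1})=0.
\]
Let $K$ be the $\ell$-subgroup of $G^{\N}$ generated by the constant
sequence $1$ and the $n$ coordinates of the sequence $z=(z_t)_t$. Then $K$
is a non-hopfian $n$-generator unital $\ell$-group.
\end{lemma}

\begin{proof}
By boundedness, $1$ is a unit of $K$. The shift
$\sigma\colon(a_t)_t\mapsto(a_{t+1})_t$ satisfies $\sigma(z)=f(z)$, so it
maps $K$ into $K$. It maps $K$ onto $K$ because $\sigma(g(z))=z$. The
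nonzero element $h(z)$ lies in its kernel.
\end{proof}

\begin{theorem}\label{thm:main}
The following conditions on a finitely generated MV-algebra $A$ are
equivalent:
\begin{itemize}
\item[(i)] $A$ is semisimple, and its hyper-Liouville maximal ideals are
dense in $\maxspec(A)$.
\item[(ii)] Every finitely generated subalgebra of a power of $A$ is
hopfian.
\item[(iii)] Every finitely generated subalgebra of $A^{\N}$ is hopfian.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:monotone}, condition (i) is equivalent to the following:
\begin{itemize}
\item[$(*)$] each nonzero element has nonzero image under some
homomorphism into an algebra $\Gamma(H_x)$ with $x$ hyper-Liouville.
\end{itemize}
Property $(*)$ passes to products and subalgebras. So (i) implies (ii), by
Corollary \ref{cor:positive}. Trivially (ii) implies (iii).

Suppose now that (i) fails, and write $A=\Gamma(G)$. It suffices to find
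a sequence in some $G^n$ to which Lemma \ref{lem:shift} applies. For then
$\Gamma(K)$ is a finitely generated non-hopfian subalgebra of $A^{\N}$, by
Theorem \ref{thm:gamma}.

\medskip\noindent\emph{Case 1: $A$ is not semisimple.}
There is $\varepsilon>0$ in $G$ with $t\varepsilon\le1$ for all $t$. Take
\[
z_t=(\varepsilon,t\varepsilon),\quad f(x,y)=(x,y+x),\quad
g(x,y)=(x,y-x),\quad h(x,y)=(x-y)^+.
\]
This is the shear used in \cite[Theorem 5.4(ii)]{mun16}.

\medskip\noindent\emph{Case 2: $A$ is semisimple.}
By Theorem \ref{thm:spectra}(iv), $G$ is the $\ell$-group of term
functions on a closed set $X\subseteq[0,1]^d$, and the maximal ideal at
$\theta\in X$ has exponent $\omega(\theta)$. Since (i) fails, some nonempty
open subset of $X$ is covered by the countably many closed sets
$D(d,N,q_0)$. By Baire's theorem, one of them, say $D$, contains a nonempty
open subset of $X$.

Choose an open box $U$ with rational vertices such that
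$\emptyset\ne U\cap X\subseteq D$. The box is defined by finitely many
strict inequalities $\phi_i>0$, with $\phi_i$ affine and having integer
coefficients. The term $b=1\wedge\bigwedge_i\phi_i^+$ defines a nonzero
element of $G$ that vanishes on $X\setminus D$.

Take $n,L,p,f,g,h$ from Theorem \ref{thm:orbit}. That theorem says nothing
about the orbits over $X\setminus D$, so we transfer the dynamics to a
torus. Let $\sn$ and $e$ be defined using this $L$, and applied
coordinatewise. Define functions $y_t\colon X\to\R^n$ by
\[
y_0=p,\qquad y_1=f\circ p,\qquad
y_{t+2}=y_t+(f-g)(\sn y_{t+1}).
\]
For $\theta\in X\cap D$ we have $y_t(\theta)=z_t$ for all $t$. This
follows by induction, because $\sn z_{t+1}=z_{t+1}$ and
$f(z_{t+1})-g(z_{t+1})=z_{t+2}-z_t$. Put
\[
Y_t=(e(y_t),e(y_{t+1}),b).
\]
These functions are uniformly bounded by $L$.

The increment $v=(f-g)(\sn y_{t+1})$ is a fixed term map of $e(y_{t+1})$,
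with bounded values. So $e(v)$ is also a fixed term map of $e(y_{t+1})$.
By Lemma \ref{lem:circle}, there are term maps $F,F'$ with
\[
F(Y_t)=Y_{t+1},\qquad F'(Y_{t+1})=Y_t
\]
at every point of $X$ and for all $t$. As $y_0$ and $y_1$ are term maps
that are bounded on $X$, we have $Y_0\in G^{4n+1}$. Hence all $Y_t$ lie in
$G^{4n+1}$.

Finally, $b\wedge h(\sn y_t)$ is a fixed term in $Y_t$. It vanishes on
$X\setminus D$. On $X\cap D$ it equals $b$ for $t=0$, and $0$ for
$t\ge1$. Thus Lemma \ref{lem:shift} applies to the sequence $(Y_t)_t$.
\end{proof}

\begin{corollary}\label{cor:largest}
Let $\mathcal L$ be the class of MV-algebras whose finitely generated
subalgebras all satisfy condition {\rm(i)} of Theorem \ref{thm:main}. Then
$\mathcal L$ is closed under subalgebras and products, and its finitely
generated members are hopfian. Every class with these properties is
contained in $\mathcal L$.
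\end{corollary}

\begin{proof}
A finitely generated subalgebra of a product of members of $\mathcal L$
embeds in the product of its projections, each of which satisfies $(*)$.
So it satisfies $(*)$. Closure under subalgebras is clear, and hopficity
is Corollary \ref{cor:positive}. In any class with the stated properties,
each finitely generated subalgebra of a member satisfies condition (ii) of
Theorem \ref{thm:main}, and hence condition (i).
\end{proof}

A unital $\ell$-group is a \emph{subdirect power} of $H$ if its
homomorphisms onto $H$ separate points. Let $\nu(H)$ be the least $n$ for
which some $n$-generator subdirect power of $H$ is non-hopfian, with
$\nu(H)=\infty$ if there is none.

\begin{theorem}\label{thm:count}
There is an absolute constant $\kappa$ such that, for all $d\ge1$ and
$\theta\in\R^d$,
\[
\omega(\theta)\le\nu(H_\theta)\le\omega(\theta)+\kappa d.
\]
In particular, all finitely generated subdirect powers of $H_\theta$ are
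hopfian iff $\theta$ is hyper-Liouville.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem \ref{thm:kernel}. For the
second, we may assume that $\omega(\theta)<\infty$ and
$\theta\in[0,1]^d$. With $N=\lfloor\omega(\theta)\rfloor+2$, the point
$\theta$ lies in some $D(d,N,q_0)$. Apply Lemma \ref{lem:shift} to
$G=H_\theta$ and the sequence $z_t$ of Theorem \ref{thm:orbit}. The
resulting non-hopfian group has at most $N+O(d)$ generators. By Theorem
\ref{thm:orbit}(iii), each of its projections is onto $H_\theta$.
\end{proof}

\begin{remark}
By Remark \ref{rem:examples}(a), for each $n\ge\kappa$ there is an
irrational $\theta$ of exponent $n-\kappa$. Theorem \ref{thm:count} then
gives a non-hopfian semisimple $n$-generator unital $\ell$-group with a
dense set of maximal ideals of exponent $n-\kappa$. So the threshold $n$ in
Corollary \ref{cor:positive} cannot be lowered by more than a constant. We
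have not determined the exact value of $\nu(H_\theta)$.

Condition (i) of Theorem \ref{thm:main} is not necessary for the hopficity
of $A$ alone, since every simple MV-algebra is hopfian. The theorem says
that no weaker sufficient condition is inherited by the finitely generated
subalgebras of the powers of $A$.
\end{remark}

\section{Applications to AF C$^*$-algebras}
\label{sec:af}

Call a unital AF C$^*$-algebra $\mathfrak A$ an \emph{AF$\ell$-algebra} if
$K_0(\mathfrak A)$ is lattice-ordered. Say that it is \emph{of finite
type} if this unital $\ell$-group is finitely generated. The matrix algebra
$\mathsf M_q$ has $K_0$-group $H_{1/q}$. For irrational $\theta$, the
Effros-Shen algebra $\mathfrak F_\theta$ has $K_0$-group $H_\theta$. The
Farey-Stern-Brocot algebra $\mathfrak M_1$ of \cite{mun88} has as its
$K_0$-group the one-generator $\ell$-group of term functions on $[0,1]$.

\begin{lemma}\label{lem:af}
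An AF$\ell$-algebra $\mathfrak A$ is hopfian iff the unital $\ell$-group
$K_0(\mathfrak A)$ is hopfian.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:af}, $\mathfrak A\cong\mathfrak A/\mathfrak I$ for
some nonzero ideal $\mathfrak I$ iff
$K_0(\mathfrak A)\cong K_0(\mathfrak A)/\mathfrak i$, as unital ordered
groups, for some nonzero ideal $\mathfrak i$. An order isomorphism between
$\ell$-groups preserves the lattice operations.
\end{proof}

\begin{corollary}
{\rm(i)} An AF$\ell$-algebra of finite type is hopfian if it has a
separating family of $*$-homomorphisms onto matrix algebras and
Effros-Shen algebras with hyper-Liouville parameters.

\smallskip
{\rm(ii)} If $\theta$ is not hyper-Liouville, then some non-hopfian
AF$\ell$-algebra of finite type has a separating family of
$*$-homomorphisms onto $\mathfrak F_\theta$.

\smallskip
{\rm(iii)} Every quotient of $\mathfrak M_1$ is hopfian.
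\end{corollary}

\begin{proof}
By Theorem \ref{thm:af}, a family of ideals of $\mathfrak A$ has zero
intersection iff the corresponding family in $K_0(\mathfrak A)$ does.
Now use Lemma \ref{lem:af}. Part (i) follows from Corollary
\ref{cor:positive}. For (ii), realize the group given by Theorem
\ref{thm:count} as a $K_0$-group. For (iii), the $K_0$-group of a quotient
of $\mathfrak M_1$ has one generator, so Proposition \ref{prop:one}
applies.
\end{proof}

\section{Appendix: Background results}
\label{sec:appendix}

\begin{theorem}[{\cite[Theorem 3.9]{mun86}, \cite[Chapter 7]{cdm}}]
\label{thm:gamma}
The functor $\Gamma$ is an equivalence between unital $\ell$-groups and
MV-algebras. It preserves and reflects injectivity and surjectivity of
homomorphisms. The map $\mathfrak j\mapsto\mathfrak j\cap[0,1]$ is an
order isomorphism between the ideals of $G$ and those of $\Gamma(G)$, and
$\Gamma(G/\mathfrak j)\cong\Gamma(G)/(\mathfrak j\cap[0,1])$.
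\end{theorem}

It follows that a subset of $[0,1]$ generates $\Gamma(G)$ iff, together
with $1$, it generates $G$. If $|a|\le L$, then
$a=-L+\sum_{k=-L}^{L-1}((a-k)^+\wedge1)$. Hence $G$ is finitely generated
iff $\Gamma(G)$ is.

\begin{theorem}[{\cite[\S\S1.3, 3.5, 3.6]{cdm},
\cite[Theorem 4.16]{mun11}, via $\Gamma$}]
\label{thm:spectra}
Let $G$ be a unital $\ell$-group.

{\rm(i)} The homomorphisms of $G$ onto totally ordered groups separate
points.

{\rm(ii)} For each maximal ideal $\mathfrak m$ there is a unique embedding
of $G/\mathfrak m$ into $(\R,1)$. Conversely, the kernel of each
homomorphism $G\to(\R,1)$ is maximal.

{\rm(iii)} $G$ fails to be semisimple iff some $\varepsilon>0$ satisfies
$t\varepsilon\le1$ for all $t\in\N$.

{\rm(iv)} Suppose $G$ is semisimple and generated by
$a_1,\dots,a_d\in[0,1]$. Then
$\mathfrak m\mapsto(a_1/\mathfrak m,\dots,a_d/\mathfrak m)$ is a
homeomorphism of $\maxspec(G)$ onto a closed set $X\subseteq[0,1]^d$.
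Evaluation identifies $G$ with the $\ell$-group of restrictions to $X$ of
term functions.
\end{theorem}

\begin{theorem}[{\cite{ell,eff}}]
\label{thm:af}
Two unital AF C$^*$-algebras are isomorphic iff their $K_0$-groups are
isomorphic as ordered groups with unit. Every countable unital
$\ell$-group is such a $K_0$-group. The map
$\mathfrak I\mapsto K_0(\mathfrak I)$ is an order isomorphism between the
closed two-sided ideals of $\mathfrak A$ and the order ideals of
$K_0(\mathfrak A)$. The quotient $\mathfrak A/\mathfrak I$ is AF, and
$K_0(\mathfrak A/\mathfrak I)\cong K_0(\mathfrak A)/K_0(\mathfrak I)$ as
ordered groups with unit. In an $\ell$-group, the order ideals are the
kernels of $\ell$-group homomorphisms.
\end{theorem}

\end{document}
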